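# The Sample Complexity of Distribution Testing in the Shuffle Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to constant factors, the sample complexity of uniformity, identity and closeness testing in the robust shuffle model of differential privacy. The results hold with and without public coins, for pure and approximate privacy, and for two groups with different privacy parameters. In particular, private-coin uniformity testing on $k$ elements needs $\Theta(k^{3/4})$ users, against $\Theta(k^{2/3})$ with public coins, however many messages each user sends.

We also find a threshold at honest majority. The exponent is $3/4$ if privacy must survive the corruption of half the users. For every smaller positive fraction, the exponent for symmetric protocols lies strictly between $2/3$ and $3/4$.

The main tool is a maximum principle, which reduces a testing lower bound to a second-derivative estimate at a single distribution.

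## 1. Introduction

### The model

Each of $n$ users holds an independent sample from a distribution $p$ on $[k]$. User $i$ randomizes her sample into a finite multiset $Y_i$ of messages. For $H\subseteq[n]$, let $Y_H$ be the multiset union of the $Y_i$ with $i\in H$. The analyzer sees $Y_{[n]}$ and accepts with probability $f(Y_{[n]})\in[0,1]$. Only for ease of notation, we take the message space to be countable.

A protocol is **$(\varepsilon,\delta,\gamma)$-robust** if $Y_H$ is an $(\varepsilon,\delta)$-differentially private (DP) function of the data whenever $|H|\ge\lfloor\gamma n\rfloor$ [BCJM]. Thus privacy holds as long as a $\gamma$ fraction of the users is honest. Usual choices are $\gamma=1/3$ [BCJM, CU] and $\gamma=1/2$ [CY]. Some robustness is needed to tell this model apart from the central one: for $\gamma=1$ and $\delta>0$, a shuffler can simulate any central mechanism [BEGI].

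In a *public-coin* protocol all parties share a random seed, and privacy must hold for each value of the seed. In a *private-coin* protocol they share none. A protocol is *symmetric* if all users run the same randomizer.

An *identity tester* for a known $q$ accepts if $p=q$ and rejects if $\mathrm{TV}(p,q)>\alpha$, each with probability at least $2/3$. *Uniformity testing* is the case of uniform $q$. In *closeness testing*, $q$ is also unknown. Following Canonne and Sun [CS], $n_1$ users then sample from $p$ and $n_2$ users from $q$, and group $i$ has its own shuffler and its own parameters $(\varepsilon_i,\delta_i)$.

**Standing assumptions.** We assume $k\ge2$, $0<\varepsilon\le1$ and $0\le\delta\le\varepsilon^2/k$, and likewise for each group. We assume that $\alpha$ is at most a small absolute constant. Implicit constants may depend on $\gamma$. Put
$$
n_{\rm priv}=\frac{\sqrt k}{\alpha^2}+\frac{k^{3/4}}{\alpha\varepsilon},
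\qquad
n_{\rm pub}=\frac{\sqrt k}{\alpha^2}+\frac{k^{2/3}}{\alpha^{4/3}\varepsilon^{2/3}}+\frac{\sqrt k}{\alpha\varepsilon}.
$$

### Previous results

Balcer, Cheu, Joseph and Mao [BCJM] and Canonne and Lyu [CL] gave robust uniformity testers using $n_{\rm priv}$ users with private coins and $n_{\rm pub}$ users with public coins, up to logarithmic factors. Cheu and Yan [CY] obtained these bounds with pure privacy and no logarithms.

The best lower bound, for either kind of coins, was
$$
\Omega\Big(\frac{\sqrt k}{\alpha^2}+\frac{k^{2/3}}{\alpha^{4/3}\varepsilon^{2/3}}+\frac1{\alpha\varepsilon}\Big),\qquad\text{for }\delta=0\text{ only}.
$$
It is due to [BCJM], by reduction to the pan-private bound of Amin, Joseph and Mao [AJM]. This route cannot go beyond $k^{2/3}$, because pan-private testers attain that rate. A version of [CL] draws a consequence for private coins by domain compression, but such an argument concerns $\alpha$ shrinking with $k$. For unrestricted protocols with $\delta>0$, we know of no earlier bound growing faster than $\sqrt k$.

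For closeness, [CS] gave protocols with $\delta>0$ and $n_2=(\varepsilon_1/\varepsilon_2)^2n_1$, where $\varepsilon_2\le\varepsilon_1$. They asked for pure privacy and for tight bounds. They also noted that the exact complexity was open even for identity testing, under both pure and approximate privacy.

### New results

**Theorem 1 (uniformity and identity).** Fix $0<\gamma\le1/2$. The sample complexity of $(\varepsilon,\delta,\gamma)$-robust uniformity testing, and of identity testing for the worst $q$, is $\Theta(n_{\rm priv})$ with private coins and $\Theta(n_{\rm pub})$ with public coins. The sample complexity of $(\varepsilon,\delta)$-pan-private uniformity testing is also $\Theta(n_{\rm pub})$.

The lower bounds are the new part. They allow arbitrary, user-dependent randomizers and unlimited communication.

**Theorem 2 (heterogeneous closeness).** Fix $0<\gamma\le1/2$, and let
$$N=\min(n_1,n_2),\qquad M=\min(n_1\varepsilon_1,n_2\varepsilon_2).$$
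Up to constant factors, the following conditions are necessary and sufficient for robust closeness testing:
$$
\begin{array}{ll}
\text{private coins:}& N\gtrsim \sqrt k/\alpha^2,\quad M\gtrsim k^{3/4}/\alpha;\\[3pt]
\text{public coins:}& N\gtrsim \sqrt k/\alpha^2,\quad M\gtrsim \sqrt k/\alpha,\quad M\sqrt N\gtrsim k/\alpha^2 .
\end{array}
$$
The protocols satisfy pure privacy and exist for every $\gamma\in(0,1]$.

With private coins, each group therefore pays only for its own $\varepsilon_i$. With public coins the two groups are coupled.

The definition in [CS] does not require robustness. Our next bound does not need it either.

**Theorem 3 (two curators).** Suppose each group has a trusted curator, who releases an arbitrary $(\varepsilon_i,\delta_i)$-DP function of that group's samples. If the curators share no coins, closeness testing requires
$$n_1\varepsilon_1\cdot n_2\varepsilon_2\gtrsim k^{3/2}/\alpha^2 .$$
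For equal group sizes and parameters, closeness testing has complexity $\Theta(n_{\rm priv})$ with private coins and $\Theta(n_{\rm pub})$ with public coins. This holds for two curators, and for two shufflers with any $\gamma\in(0,1]$.

**Theorem 4 (honest majority).** Fix $\alpha$, $\varepsilon$ and $\gamma\in(1/2,1)$. Let $\theta=\log\gamma/\log(1-\gamma)\in(0,1)$. For $\delta>0$, the sample complexity $n$ of symmetric, private-coin, robust uniformity or identity testing satisfies
$$
\frac{k^{(2+\theta)/(3+\theta)}}{\log k}\ \lesssim\ n\ \lesssim\ k^{(1+\gamma)/(1+2\gamma)}\log\frac1\delta .
$$

Both exponents lie strictly between $2/3$ and $3/4$. Both tend to $3/4$ as $\gamma\downarrow1/2$ and to $2/3$ as $\gamma\uparrow1$. So the range $\gamma\le1/2$ for the private-coin bound of Theorem 1 is best possible. Moreover, for $\gamma>1/2$ and, say, $\delta=k^{-2}$, closeness is polynomially harder than identity.

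## 2. The method

Vector norms are Euclidean and matrix norms are operator norms, unless marked otherwise.

Let $d=\lfloor k/2\rfloor\ge k/3$. For $z\in[-\frac12,\frac12]^d$, define Paninski's perturbation [P]:
$$p_z(2j-1)=\frac{1+z_j}k,\qquad p_z(2j)=\frac{1-z_j}k .$$
If $k$ is odd, the last element has mass $1/k$. Then $\mathrm{TV}(p_z,p_{z'})=\|z-z'\|_1/k$.

For samples $X_a\sim p_z$ and a set $A$ of users, define the scores
$$\sigma_a=\sqrt k\,\nabla_z\log p_z(X_a),\qquad S_A=\sum_{a\in A}\sigma_a .$$
Each $\sigma_a$ has mean zero and diagonal covariance with entries $2/(1-z_j^2)\le3$. For a random variable $Y$, write
$$J(S\mid Y)=\mathbb E\big[\,\mathbb E[S\mid Y]\,\mathbb E[S\mid Y]^{\top}\big].$$

The first lemma is a version of the familiar fact that privacy limits Fisher information (see, for example, [CWZ]).

**Lemma 5.** If $Y$ is an $(\varepsilon,\delta)$-DP function of the samples, then $J=J(S_A\mid Y)$ satisfies
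$$\operatorname{tr}J\le36\varepsilon^2|A|^2,\qquad \|J\|\le3|A| .$$

*Proof.* The second bound is Jensen's inequality. For the first, the triangle inequality in $L^2$ reduces us to $A=\{a\}$.

Let $Q$ be the law of $Y$, let $Q_x$ be its law given $X_a=x$, and let $L_x=dQ_x/dQ\le 1/p_z(x)\le2k$. Put
$$e_x=(L_x-e^{\varepsilon})_++(e^{-\varepsilon}-L_x)_+ .$$
Privacy gives $\mathbb E e_x\le2\delta$. Since $e_x\le2k$, we get $\mathbb E e_x^2\le4k\delta\le4\varepsilon^2$. Also $|L_x-1|\le2\varepsilon+e_x$, so $\|L_x-1\|_{L^2}\le4\varepsilon$.

By Bayes' rule, coordinate $j$ of $\mathbb E[\sigma_a\mid Y]$ equals $(L_{2j-1}-L_{2j})/\sqrt k$. Hence the trace is at most $64\varepsilon^2d/k\le32\varepsilon^2$. ∎

**Lemma 6 (cuts).** Let $(S,Y)$ and $(S',Y')$ be independent, let $f\in[0,1]$ be a function of $(Y,Y')$, and let $P$ be a symmetric matrix. With $J=J(S\mid Y)$ and $J'=J(S'\mid Y')$,
$$\big|\mathbb E[f\,S^\top PS']\big|^2\le\|PJP\|\cdot\operatorname{tr}J' .$$

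*Proof.* Put $U=\mathbb E[S\mid Y]$ and $U'=\mathbb E[S'\mid Y']$. By independence, $\mathbb E[fS^\top PS']=\mathbb E[fU^\top PU']$. Its square is at most
$$\mathbb E(U^\top PU')^2=\operatorname{tr}(PJPJ')\le\|PJP\|\operatorname{tr}J'.\qquad∎$$

Now take any uniformity tester. Let $F(z)=\mathbb E_z f$ be its acceptance probability on $p_z$, a polynomial in $z$. Since $p_z$ is affine in $z$, differentiating the likelihood twice gives
$$
T(P):=k\operatorname{tr}\big(P\,\nabla^2F(z)\big)=\sum_{a\ne b}\mathbb E_z\big[f\,\sigma_a^\top P\sigma_b\big].
$$

**Lemma 7 (maximum principle).** There are a point $z$ and a set $\mathcal I\subseteq[d]$ with $|\mathcal I|\ge k/6$ such that, for every orthogonal projection $P$ onto a subspace of $\mathbb R^{\mathcal I}$,
$$|T(P)|\ge\frac{\operatorname{rank}P}{36\alpha^2}.$$
Consequently, for every matrix $\bar J\succeq0$ there is a projection $P$ with
$$
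|T(P)|\ge\frac{k}{432\alpha^2},\qquad \|P\bar JP\|\le\frac{12\operatorname{tr}\bar J}{k}. \tag{1}
$$

*Proof.* Let $r=6\alpha\le1/2$, and let $z$ maximize
$$F(z)+\frac{\|z\|^2}{4dr^2}\qquad\text{over }[-r,r]^d .$$
Comparing with the origin gives $F(z)\ge\frac23-\frac14>\frac13$. So $p_z$ is not $\alpha$-far from uniform, which means $\|z\|_1\le\alpha k$. Thus at most $k/6$ coordinates have $|z_j|=r$. Let $\mathcal I$ be the set of the other coordinates.

The maximum is interior in the coordinates of $\mathcal I$. Therefore, for every unit vector $v\in\mathbb R^{\mathcal I}$,
$$k\,v^\top\nabla^2F(z)\,v\le-\frac{k}{2dr^2}\le-\frac1{36\alpha^2}.$$
This proves the first claim.

At least half of the eigenvalues of the principal submatrix of $\bar J$ on $\mathcal I$ are at most $2\operatorname{tr}\bar J/|\mathcal I|$. Projecting onto their eigenvectors gives (1). ∎

Perturbing along the least informative directions is an idea of Acharya, Canonne and Tyagi [ACT], who treat independent messages. A shuffled transcript has no product structure, and its informative directions may change with $p$. Lemma 7 avoids both problems, because the directions are chosen *after* the point $z$.

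## 3. The lower bounds of Theorem 1

The term $\sqrt k/\alpha^2$ is needed even without privacy [P]. For the other terms, fix $z$ and $\mathcal I$ from Lemma 7.

Split $[n]$ recursively into two intervals whose sizes differ by at most one. There are at most $2^\ell$ internal nodes $v$ of depth $\ell(v)=\ell\ge0$. The children $A_v,B_v$ of such a node have size at most $n2^{-\ell}$. Every pair of users is separated at exactly one node, so
$$
T(P)=2\sum_v\mathbb E\big[f\,S_{A_v}^\top PS_{B_v}\big]. \tag{2}
$$

For each $v$, choose a partition $[n]=H_v\sqcup H_v'$ into parts of size at least $\lfloor n/2\rfloor$, with $A_v\subseteq H_v$ and $B_v\subseteq H'_v$. Since $\gamma\le1/2$, both $Y_{H_v}$ and $Y_{H'_v}$ are private, and $f$ is a function of this pair. Put
$$J_v=J(S_{A_v}\mid Y_{H_v}),\qquad J_v'=J(S_{B_v}\mid Y_{H'_v}).$$

**Private coins.** Let $\bar J=\sum_v(4/3)^{\ell(v)}J_v$. By Lemma 5,
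$$\operatorname{tr}\bar J\le36\varepsilon^2n^2\sum_{\ell\ge0}(2/3)^\ell=108\,\varepsilon^2n^2 .$$
Take $P$ from (1). Then $\|PJ_vP\|\le(3/4)^{\ell(v)}(36\varepsilon n)^2/k$. By (2) and Lemmas 5 and 6,
$$
\frac{k}{432\alpha^2}\le|T(P)|\le2\sum_{\ell\ge0}2^\ell\cdot\Big(\frac34\Big)^{\ell/2}\frac{36\varepsilon n}{\sqrt k}\cdot6\varepsilon n2^{-\ell}\lesssim\frac{\varepsilon^2n^2}{\sqrt k}.
$$
Hence $n\gtrsim k^{3/4}/(\alpha\varepsilon)$.

**Public coins.** Here $F$ is averaged over the seed. Let $P$ project onto $\mathbb R^{\mathcal I}$. Apply Lemmas 5 and 6 for each seed, using both $\|J_v\|\le3|A_v|$ and $\|J_v\|\le\operatorname{tr}J_v$. Averaging over the seed gives
$$
\big|\mathbb E[fS_{A_v}^\top PS_{B_v}]\big|\lesssim\min\big\{\varepsilon(n2^{-\ell})^{3/2},\ \varepsilon^2(n2^{-\ell})^2\big\}. \tag{3}
$$
Summing in (2), we get $k/\alpha^2\lesssim\min\{\varepsilon n^{3/2},\varepsilon^2n^2\}$. This gives the two remaining terms of $n_{\rm pub}$.

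**Pan-privacy.** A pan-private algorithm reads the samples as a stream. For each time, the pair consisting of its state at that time and its final output $f\in\{0,1\}$ must be $(\varepsilon,\delta)$-DP [AJM].

Let $A_v$ precede $B_v$, let $Y$ be the state between them, and put $U=\mathbb E[S_{A_v}\mid Y]$. Given $Y$, the pair $(f,S_{B_v})$ is independent of $S_{A_v}$. So the $v$-th term of (2) is $\mathbb E[fU^\top PS_{B_v}]$. We bound its absolute value in two ways.

- Since $U$ and $S_{B_v}$ are independent, it is at most $6\varepsilon|A_v|\sqrt{3|B_v|}$.
- We may replace $S_{B_v}$ by $\mathbb E[S_{B_v}\mid Y,f]$. By Cauchy–Schwarz and Lemma 5, it is then at most $36\varepsilon^2|A_v||B_v|$.

Thus (3) holds again, and $n\gtrsim n_{\rm pub}$. The matching pan-private upper bound is in [AJM]. ∎

**Remark.** The private-coin bound holds in the wider range $\delta\le\varepsilon/\sqrt k$. In the proof of Lemma 5, $L_x-1$ is a term bounded by $2\varepsilon$ plus a term of $L^1$ norm at most $2\delta$. Hence $\mathbb E[S_A\mid Y]=U_0+U_1$, with $\|U_0\|\le3\varepsilon|A|$ and $\mathbb E|(U_1)_j|\le4\delta|A|/\sqrt k$.

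Define $J_v$ and $J'_v$ from the parts $U_0$. For a projection, $\|Pu\|_1\le\sqrt k\|u\|$ and $\sum_{j,l}|P_{jl}|\le k^{3/2}$. By independence, the omitted parts therefore add $O\big(|A_v||B_v|(\varepsilon\delta+\delta^2\sqrt k)\big)$ to the $v$-th term. Their total is $O(\varepsilon^2n^2/\sqrt k)$.

## 4. Optimal protocols

We build closeness testers. They also give the upper bounds of Theorem 1, because an analyzer who knows $q$ can simulate the second group.

### From sums to shuffling

In a *sum protocol*, each user outputs a vector in $\mathbb Z_m^D$ and the analyzer sees the total for each group. Robustness then refers to the partial sums over the sets $H$. We use the following result, applied to each coordinate with labelled messages.

**Fact 8** ([CY, §3]). For all $n,m,D$ and $\eta>0$, there is a randomized encoding of $\mathbb Z_m^D$ by multisets with two properties.

1. The sum of $n$ inputs can be recovered from the union of their encodings with probability at least $1-\eta$.
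2. For $h\le n$ and any two $h$-tuples of inputs with the same sum, the laws of the union agree up to a factor $e^{\eta}$.

Take $\eta\le\varepsilon/4$, and compare the union with the encoding of $(\text{sum},0,\dots,0)$. This turns an $(\varepsilon/2,\delta/2,\gamma)$-robust sum protocol into an $(\varepsilon,\delta,\gamma)$-robust shuffle protocol, with extra error $\eta$.

So it suffices to give sum protocols. We may also use integer vectors. Reduction modulo $m$ preserves privacy, and for large $m$ the total wraps around with arbitrarily small probability.

### Private coins

**Proposition 9.** For all $\gamma,\zeta>0$ there is a constant $C$ with the following property. If $N\ge C\sqrt k/\alpha^2$ and $M\ge Ck^{3/4}/\alpha$, then there is a private-coin sum protocol for closeness with error at most $\zeta$. It is symmetric and $(\varepsilon_i,0,\gamma)$-robust within group $i$.

*Proof.* Each user joins one of three batches at random. She adds $1$ to that batch's counter and $1$ to her sample's cell in that batch's histogram.

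She also adds noise to all $3k$ cells, as in [BBGN]. In each cell, her noise is the difference of two independent negative binomial variables with ratio $e^{-\varepsilon_i/2}$ and shape $1/h_i$, where $h_i=\max(1,\lfloor\gamma n_i\rfloor)$. The noise of any $h_i$ users sums to discrete Laplace noise of scale $2/\varepsilon_i$, which proves robustness. The total noise in a cell has variance $O(\varepsilon_i^{-2})$.

Condition on the batches. With high probability, each contains at least a quarter of its group. Let $\Delta=p-q$ and $\mu=p+q$. The three batches give independent unbiased estimates $\hat\Delta,\hat\Delta'$ of $\Delta$ and $\hat\mu$ of $\mu$. Each has covariance at most $\operatorname{diag}(v)$, where
$$v_j=C_0(\mu_j/N+1/M^2)$$
for a constant $C_0$. Put $\tau=\max(1/k,1/M)$. Since $M\le N$, we have $v_j\lesssim\tau\mu_j+\tau^2$.

The statistic is an inner product as in [CS], with weights that flatten heavy elements in the spirit of [DK]:
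$$Z=\sum_jw_j\hat\Delta_j\hat\Delta'_j,\qquad w_j=\frac1{1+|\hat\mu_j|/\tau}.$$
Write $\Lambda=\sum_jw_j\Delta_j^2$ and $V=\sum_jw_j^2v_j^2$. Given the weights, $Z$ has mean $\Lambda$ and variance at most
$$V+2\sum_jw_j^2v_j\Delta_j^2\le V+2\sqrt V\Lambda .$$

*The mean.* We have $\mathbb E|\hat\mu_j|\le\mu_j+\sqrt{v_j}\lesssim\mu_j+\tau$, so $\mathbb E\sum_j1/w_j\lesssim k$. By Cauchy–Schwarz, $\Lambda\ge\|\Delta\|_1^2/\sum_j(1/w_j)$. Hence if $\mathrm{TV}(p,q)>\alpha$, then with probability at least $1-\zeta/4$,
$$\Lambda\ge\lambda:=c\,\zeta\alpha^2/k,$$
where $c>0$ is a small constant.

*The variance.* If $\mu_j\le\tau$, then $(w_j\mu_j)^2\le\tau\mu_j$. If $\mu_j>\tau$, the bound $w_j\mu_j\le\tau+|\hat\mu_j-\mu_j|$ gives $\mathbb E(w_j\mu_j)^2\lesssim\tau\mu_j$. Therefore
$$\mathbb EV\lesssim\frac{\tau}{N^2}+\frac k{M^4}\lesssim\frac1{kN^2}+\frac k{M^4}.$$
The last step holds because $1/(MN^2)\le1/(M^2N)$, which is the geometric mean of the two final terms.

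So $\mathbb EV/\lambda^2\to0$ as $C\to\infty$. By Markov's and Chebyshev's inequalities, rejecting when $Z>\lambda/2$ has error at most $\zeta$. ∎

### Public coins

We use the domain compression lemma of Acharya, Canonne, Han, Sun and Tyagi [ACHST], and include a short proof.

**Lemma 10.** For every integer $1\le R\le k$, there are $K=\Theta(R)$ maps $\phi:[k]\to[2\lceil k/R\rceil]$, with $K\ge100$, such that for all $p,q$, at least $K/16$ of them satisfy
$$\mathrm{TV}(\phi(p),\phi(q))\ge\frac{\mathrm{TV}(p,q)}{32\sqrt R}.$$

*Proof.* Call $\chi\in\{\pm1\}^R$ *good* for $u\in\mathbb R^R$ if $|\langle\chi,u\rangle|\ge\|u\|/2$. By Paley–Zygmund, a random $\chi$ is good with probability at least $3/16$. These events are unions of two halfspaces, so they have VC dimension $O(R)$. By uniform convergence, there is a list of $K=\Theta(R)$ sign vectors of which at least $K/8$ are good for each $u$.

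Cut $[k]$ into $\lceil k/R\rceil$ blocks of size at most $R$. Each $\chi$ in the list defines a map that sends $x$ to its block, together with the sign of $\chi$ at the position of $x$ in that block.

Let $u$ be the restriction of $p-q$ to a block. If $\chi$ is good for $u$, the block contributes at least $\|u\|_1/(2\sqrt R)$ to the new $\ell_1$ distance. On average over the list, such blocks carry at least $1/8$ of $\|p-q\|_1$. So for at least $K/16$ of the vectors, they carry at least $1/16$ of it. ∎

After compression, the conditions of Proposition 9 become
$$
N\ge C'\frac{\sqrt{kR}}{\alpha^2},\qquad M\ge C'\frac{k^{3/4}R^{-1/4}}{\alpha}. \tag{4}
$$
With public coins, draw $100$ of the maps at random. Run Proposition 9 on each, with privacy parameters $\varepsilon_i/100$ and $\zeta=10^{-4}$, and reject if any run rejects.

Take $R=\min\{k,\lfloor N^2\alpha^4/(C'^2k)\rfloor\}$. Then the three public-coin conditions of Theorem 2, with large constants, imply $R\ge1$ and (4). This proves the shuffle upper bounds of Theorems 1–3. A curator can simulate a shuffle protocol, so they hold for curators too.

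## 5. Lower bounds for closeness

A closeness tester gives a uniformity tester for either group: the analyzer simulates the other group on uniform samples. So $N\gtrsim\sqrt k/\alpha^2$ always holds. For $\gamma\le1/2$, Theorem 1 gives all the conditions of Theorem 2 except the cross conditions
$$
n_1\varepsilon_1\sqrt{n_2}\gtrsim k/\alpha^2,\qquad n_2\varepsilon_2\sqrt{n_1}\gtrsim k/\alpha^2 . \tag{5}
$$
We now work with two curators, which includes two shufflers as a special case. Call their outputs $Y$ and $Y'$.

Let $g$ be standard Gaussian in $\mathbb R^d$. Choose $c_0>0$ with $\sup_s\Pr(|\sin g_1-s|\le c_0)\le e^{-8}$. Put $r=6\alpha/c_0\le1/2$ and $z(g)=(r\sin g_j)_{j\le d}$.

Call $g,g'$ *close* if $\mathrm{TV}(p_{z(g)},p_{z(g')})\le\alpha$. This forces $|\sin g_j-\sin g_j'|\le c_0$ for at least $d/2$ indices. So for each fixed $g'$,
$$
\Pr(g\text{ is close to }g')\le2^de^{-4d}\le e^{-3d}. \tag{6}
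$$

Let $G(g,g')$ be the acceptance probability on $(p_{z(g)},p_{z(g')})$. Let $\Phi(t)=\mathbb E\,G(g,g')$ for standard Gaussians $g,g'$ with correlation $t$. Correctness and (6) give
$$
\Phi(1)-\Phi(0)\ge\tfrac23-\tfrac13-e^{-3}>\tfrac14 . \tag{7}
$$

### Public coins

The Gaussian interpolation formula says that $\Phi'(t)=\mathbb E\sum_j\partial_{g_j}\partial_{g'_j}G$. By (7), at some point $(g,g')$,
$$\frac14\le\sum_j\partial_{g_j}\partial_{g_j'}G=\frac{r^2}k\,\mathbb E[f\,S^\top PS'].$$
Here $S$ and $S'$ are the total scores of the two groups, and $P=\operatorname{diag}(\cos g_j\cos g'_j)$ has norm at most $1$.

Apply Lemmas 5 and 6 for each seed, with the groups in either order. This gives (5), and also $n_1\varepsilon_1n_2\varepsilon_2\gtrsim k/\alpha^2$. Theorem 2 and the public-coin part of Theorem 3 follow.

### Private coins

Consider the mutual informations $\iota=I(g;Y)$ and $\iota'=I(g;Y')$ when the samples come from $p_{z(g)}$. Let $Q_g$ be the law of $Y$ given $g$, and let $\bar Q=\mathbb EQ_g$.

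As in [ALPC], apply the Gaussian log-Sobolev inequality to each function $g\mapsto Q_g(y)$. We have $\nabla_z\log Q_g(y)=k^{-1/2}\mathbb E[S\mid Y=y]$, so Lemma 5 gives
$$
\iota=\sum_y\operatorname{Ent}\big(Q_\cdot(y)\big)\le\frac12\,\mathbb E\sum_y\frac{\|\nabla_gQ_g(y)\|^2}{Q_g(y)}\le\frac{18\,r^2n_1^2\varepsilon_1^2}{k}. \tag{8}
$$
The same bound holds for $\iota'$ with $n_2\varepsilon_2$. By (7) and Pinsker's inequality, $\frac14\le\mathbb E\,\mathrm{TV}(Q_g,\bar Q)\le\sqrt{\iota/2}$. So $\iota\ge1/8$.

We claim that $\iota\iota'\gtrsim k$. The proof adapts the argument of Babai and Kimmel [BK] for equality in simultaneous communication: a few copies of $Y'$ suffice to locate $g$.

Given $g$, draw $t=\lceil C\iota\rceil$ independent copies $Y'_1,\dots,Y'_t$, where $C$ is a large constant. Define
$$\hat\varphi(y)=\frac1t\sum_{l=1}^tf(y,Y'_l),\qquad E=\Big\{y:\big|\hat\varphi(y)-\mathbb E[f(y,Y')\mid g]\big|>\tfrac1{20}\Big\}.$$
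By Hoeffding's and Markov's inequalities, $\bar Q(E)\le200e^{-t/200}$ with probability at least $0.99$. By Markov's inequality again, with probability at least $0.99$ the point $g$ lies in
$$\mathcal G=\{u:\mathrm{KL}(Q_u\|\bar Q)\le100\iota\}.$$

Suppose both events hold. Recall that for all distributions $\nu,\nu'$ and every event $E$,
$$
\nu(E)\ln\frac1{\nu'(E)}\le\mathrm{KL}(\nu\|\nu')+\ln2 . \tag{9}
$$
Since $\iota\ge1/8$ and $C$ is large, (9) gives $Q_u(E)\le1/20$ for every $u\in\mathcal G$. Hence
$$|\mathbb E_{Q_u}\hat\varphi-G(u,g)|\le\tfrac1{10}\qquad\text{for all }u\in\mathcal G .$$

Let $\hat g$ be any $u\in\mathcal G$ with $\mathbb E_{Q_u}\hat\varphi>1/2$, or $0$ if there is none. By continuity, it can be chosen from a fixed countable dense subset of $\mathcal G$, so it is a measurable function of the copies.

On our two events, $g$ itself qualifies. Every qualifying $u$ has $G(u,g)>0.4$ and is therefore close to $g$. Thus $\hat g$ is close to $g$ with probability at least $0.98$.

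Apply (9) to the joint law of $(g,\hat g)$ and the product of its marginals, and use (6):
$$t\iota'\ge I(g;Y_1',\dots,Y_t')\ge I(g;\hat g)\ge0.98\cdot3d-\ln2\ge2d .$$
This proves the claim. With (8), it gives $(n_1\varepsilon_1n_2\varepsilon_2)^2\alpha^4\gtrsim k^3$, and Theorem 3 follows. ∎

## 6. Honest majority: proof of Theorem 4

### Upper bound: choosing a seed by veto

The users run the public-coin protocol for *all* seeds, and then destroy all but a few of the runs. Corrupt users can decline to destroy a run, but they cannot restore one that an honest user destroyed.

Fix $R$ and take the $K$ maps of Lemma 10. For each map, run an independent copy of the identity tester from Proposition 9. Each copy has error $10^{-4}$ and a privacy parameter $\varepsilon_0$ chosen below.

Let $\pi=100/K$. Each user *vetoes* each copy independently with probability $1-\pi^{1/n}$. To veto, she replaces her vector for that copy by a uniform element of $\mathbb Z_m^D$, and adds $1$ to a separate veto counter for that copy. The analyzer rejects if some copy with no veto rejects.

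*Correctness.* Each copy survives with probability $\pi$, independently of the other copies and of the data. The expected number of survivors is $100$, so some survivor errs with probability at most $0.01$. If $p$ is far from $q$, one of the $K/16$ distance-preserving maps survives with probability at least $1-e^{-6}$.

*Privacy.* Let $|H|\ge\lfloor\gamma n\rfloor$. The number of copies that no user of $H$ vetoes is binomial. Since $n\ge\sqrt k$, its mean is at most
$$K\pi^{\gamma-1/n}=O(R^{1-\gamma}).$$
By a Chernoff bound, with probability at least $1-\delta/4$ this number is at most $s=O(R^{1-\gamma}+\log(1/\delta))$.

Condition on such a veto pattern, which is independent of the data. For a copy vetoed within $H$, the sum over $H$ is uniform and independent of everything else. The other copies are at most $s$ independent $\varepsilon_0$-DP mechanisms. By advanced composition [DRV], they are jointly
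$$\big(\varepsilon_0\sqrt{2s\ln(4/\delta)}+s\varepsilon_0(e^{\varepsilon_0}-1),\ \delta/4\big)\text{-DP}.$$
So for a small constant $c$, the choice
$$\varepsilon_0=\frac{c\,\varepsilon}{R^{(1-\gamma)/2}\log(1/\delta)}$$
makes the sum protocol $(\varepsilon/2,\delta/2,\gamma)$-robust.

By (4) and Fact 8, it suffices to take
$$n=O\Big(\frac{\sqrt{kR}}{\alpha^2}+\frac{k^{3/4}R^{(1-2\gamma)/4}\log(1/\delta)}{\alpha\varepsilon}\Big).$$
The second term decreases with $R$ exactly when $\gamma>1/2$. Choosing $R=\lceil k^{1/(1+2\gamma)}\rceil$ proves the upper bound.

### Lower bound

Constants may now depend on $\alpha,\varepsilon,\gamma$. We may assume that $k$ is large and that $\sqrt k\lesssim n\le k^{3/4}$. Put
$$\beta=1-\gamma,\qquad\rho=n/k,\qquad D=\lceil\log\rho/\log\beta\rceil=\Theta(\log k),$$
$$m=\lfloor n/D\rfloor,\qquad n'=n-m,\qquad h=\lfloor\gamma n\rfloor .$$
For large $k$ we have $m\le h\le n'$.

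Work at the point $z$ of Lemma 7. Fix sets $B\subseteq H_0\subseteq[n]$ of sizes $m$ and $h$, and apply (1) to $\bar J=J(S_B\mid Y_{H_0})$. By Lemma 5 and symmetry, we get a projection $P$ with
$$
\|P\bar JP\|\lesssim m^2/k\le m\rho,\qquad \kappa:=\big|\mathbb E[f\sigma_1^\top P\sigma_2]\big|\gtrsim k/n^2 . \tag{10}
$$

The pairs $W_i=(X_i,Y_i)$ are i.i.d. For $A\subseteq[n]\setminus B$, define
$$\xi_A=\mathbb E[f\,PS_B\mid (W_i)_{i\in A}],\qquad\psi(|A|)=\mathbb E\|\xi_A\|^2 .$$
We estimate $\psi$ at three points. For the first two, note that $\|\mathbb E[fU]\|^2\le\|\mathbb E\,UU^\top\|$ whenever $|f|\le1$.

1. For $A=[n]\setminus B$, the vector $S_B$ is independent of the conditioning. So $\psi(n')\le3m$.

2. For $A=[n]\setminus H_0$, we may replace $S_B$ by $\mathbb E[S_B\mid Y_{H_0}]$, which is independent of the conditioning. So $\psi(n-h)\le\|P\bar JP\|\lesssim m\rho$.

3. For $|A|=h$, the vector $\xi_A$ is a function of the private variable $Y_A$. By Lemma 5, $hm\kappa=|\mathbb E\,S_A^\top\xi_A|\le6h\sqrt{\psi(h)}$. So $\psi(h)\gtrsim m^2\kappa^2$.

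We now interpolate. The vector $\xi_{[n]\setminus B}$ is a symmetric function of $n'$ i.i.d. variables. Its Hoeffding (Efron–Stein) decomposition gives
$$\psi(t)=\sum_{j=0}^{n'}\omega_j\binom tj\Big/\binom{n'}j,$$
where $\omega_j\ge0$ is the squared norm of its degree-$j$ part.

For $j\le D$, since $D^2=o(n)$,
$$\binom{n-h}j\Big/\binom{n'}j\ge(\beta-D/n)^j\gtrsim\beta^j .$$
For all $j$, since $n'\ge n(1-1/D)$,
$$\binom hj\Big/\binom{n'}j\le(h/n')^{\min(j,D)}\le4\gamma^{\min(j,D)} .$$
Split the sum for $\psi(h)$ at $j=D$, and use $\gamma>\beta$, $\beta^D\ge\beta\rho$ and $\gamma^D\le\rho^\theta$. This gives
$$\psi(h)\lesssim(\gamma/\beta)^D\,\psi(n-h)+\gamma^D\,\psi(n')\lesssim m\rho^\theta .$$
By item 3 and (10), $k^2/n^4\lesssim\rho^\theta/m$. That is, $n^{3+\theta}\log k\gtrsim k^{2+\theta}$, which implies the stated bound. ∎

## 7. What remains open

The two exponents in Theorem 4 do not coincide. At $\gamma=2/3$ they are about $0.703$ and $0.714$. We have not optimized the communication of our protocols. We also do not treat heterogeneous closeness testing with a single central curator, which is another question of [CS].
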